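\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\begin{titlepage}

\vspace*{2cm}
\centerline{\Large \bf Soaring Branes from Hidden Symmetries:}
\smallskip
\centerline{\Large \bf General Black Holes and Dipole Black Rings}
\bigskip\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip

\begin{abstract}
Soaring branes are probes with complex parameters that feel no force anywhere in a non-extremal solution. Bena, Ruef and Warner found them in four examples, but not in black rings with three different dipoles. We construct a tilted M2 brane that soars in these rings for all values of the dipoles, and we characterize the solutions in which it soars. We then show that every charged, rotating, non-extremal black hole of four-dimensional $\mathcal N=8$ supergravity has a soaring brane in a suitable duality frame. With exactly two exceptions, the Kerr-Newman and dyonic Rasheed-Larsen families, more is true: in every frame there is a {\it static} probe, with fixed complex charges, whose potential is constant. Finally, we prove that the parameters of a soaring brane cannot all be real in the presence of an ergoregion or a non-degenerate horizon.
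\end{abstract}

\end{titlepage}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A probe brane that can be placed anywhere in a supergravity solution at no cost in energy ties the metric to the gauge potentials. Such floating branes are familiar from BPS solutions. They also identify the constituents of extremal non-BPS black holes \cite{Gimon}, and demanding their existence leads to linear systems of equations for non-supersymmetric solutions \cite{Floating}.

Bena, Ruef and Warner \cite{BRW} discovered that the no-force condition can survive far from extremality if the probe has an imaginary velocity or electric field along the internal directions. By direct calculation they found such ``soaring'' branes in the static three-charge black hole, the JMaRT solution \cite{JMaRT}, the Rasheed-Larsen black hole \cite{RL}, and the non-BPS black rings of \cite{EEF} that have two equal dipoles. For arbitrary dipoles they found a quadratic relation between each warp factor and its electric potential, but no brane to account for it, and they suggested that more general probes might be needed.

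Later work has produced solvable systems for non-extremal solutions \cite{BK,Heidmann} and has examined no-force conditions through timelike reduction \cite{VanRiet}. The general black hole of $\mathcal N=8$ supergravity has also been constructed \cite{CC}. To our knowledge, however, the list of soaring branes has remained that of \cite{BRW}.

In this letter we supply the missing brane for the black ring, and we settle the existence question for the general rotating black hole in four dimensions. For the latter we find probes of a stronger kind. A brane of \cite{BRW} has the same velocity at every position, but its conserved momentum generally changes from one position to another. Our four-dimensional probes are {\it static}, with no velocity and no electric field, and their potential is flat at fixed charges. The hidden symmetries we use are standard \cite{BMG,CC,HJ}. The new results are the probes, and the determination of when they exist.

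All backgrounds below are real, stationary and analytic. All probes sit at a point of the non-compact space, are linearly embedded in $\RR_t\times T^6$, and carry constant world-volume flux. The slopes and fluxes may be complex, so we impose no periodicity or quantization on them, and we work with the Lagrangian density $L=-L_{BI}+L_{WZ}$. Every world-volume current of such a probe is constant along the brane, so its equations of motion only require $L$ to be stationary as a function of position. We say that the brane soars if
\be
\nonumber
L_{BI}^2=(L_{WZ}+u)^2
\ee
everywhere, for some constant $u$. We always require $L_{WZ}$ to be non-constant, which excludes complex branes that simply do not couple to the background.

Section 1 treats the black ring and other five-dimensional solutions. Section 2 constructs the static branes in four dimensions, and Section 3 examines the two families that escape this construction. Section 4 shows that complex parameters are unavoidable.

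%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The black ring with arbitrary dipoles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A stationary solution of five-dimensional $U(1)^3$ supergravity lifts to eleven dimensions as
\be
\begin{split}
ds_{11}^2&=-Z^{-2}(dt+k)^2+Z\,ds_4^2+\sum_{I=1}^3X_I\,dz_I\,d\bar z_I\,,\\
A^{(3)}&=\sum_{I=1}^3(\cA_I\,dt+B_I)\wedge dT_I\,.
\end{split}
\label{ansatz11}
\ee
Here $z_I=x_{2I-1}+ix_{2I}$ and $dT_I=dx_{2I-1}\wedge dx_{2I}$ are the coordinate and area form of the torus $T_I$, while $k$ and $B_I$ are one-forms on the base. The warp factors satisfy $Z^3=Z_1Z_2Z_3$ and $X_I=Z/Z_I$, so that $X_1X_2X_3=1$.

The black ring of \cite{EEF}, written in this form \cite{BRW}, has
\be
Z_I=\frac{h_I}{\sqrt{U_I}}\,,\qquad \cA_I=\frac{c_Is_I\,(U_I-1)}{h_I}\,,\qquad h_I=c_I^2-s_I^2\,U_I\,,
\label{ring}
\ee
where $c_I=\cosh\alpha_I$, $s_I=\sinh\alpha_I$ and, in ring coordinates $(x,y)$,
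\be
U_I=\frac{\varphi_I(y)}{\varphi_I(x)}\,,\qquad
\varphi_I(\xi)=\frac{(1+\lambda\xi)(1-\mu_I\xi)^2}{(1-\mu_1\xi)(1-\mu_2\xi)(1-\mu_3\xi)}\,.
\ee
The $\mu_I$ set the three dipoles. For an M2 brane that wraps $T_1$ and moves along $T_2$, the velocity adds a multiple of $Z_3/Z_1$ to $L_{BI}^2$. This is why the brane of \cite{BRW} soars only when $U_1$ and $U_3$ are suitably related. We need a deformation that adds a constant instead.

\subsection{A tilted M2 brane}

Take $t,x_1,x_2$ as world-volume coordinates. For a complex embedding $z_I$ and $\bar z_I$ are independent, and we choose
\be
z_2=v\,t\,,\qquad \bar z_2=z_1\,,\qquad z_3=v\,t\,,\qquad \bar z_3=\bar z_1\,.
\label{tilt}
\ee
In each of $T_2$ and $T_3$, the brane moves along one complex null direction and is tilted along the other. The induced metric is
\be
\begin{split}
ds^2&=-Z^{-2}dt^2+X_1\,dz_1d\bar z_1+vX_2\,dt\,dz_1+vX_3\,dt\,d\bar z_1\\
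&=-\Big(Z^{-2}+v^2\,\frac{X_2X_3}{X_1}\Big)dt^2
+X_1\Big(dz_1+\frac{vX_3}{X_1}\,dt\Big)\Big(d\bar z_1+\frac{vX_2}{X_1}\,dt\Big)\,,
\end{split}
\ee
and hence $-\det g=Z_1^{-2}+v^2X_1X_2X_3=Z_1^{-2}+v^2$. The forms $dt\wedge dT_2$ and $dt\wedge dT_3$ pull back to zero, because $dz_2$ and $dz_3$ are proportional to $dt$. Therefore
\be
L=-\sqrt{Z_1^{-2}+v^2}+\cA_1\,,
\ee
and the brane soars if and only if
\be
Z_1^{-2}+v^2=(\cA_1+u)^2\,.
\label{quad}
\ee
This is exactly the quadratic relation noticed in \cite{BRW}.

For the ring with $\alpha_1\neq0$, equation \eqref{ring} gives
\be
\cA_1+\frac{s_1}{c_1}=\frac{s_1U_1}{c_1h_1}\,,\qquad \cA_1+\frac{c_1}{s_1}=\frac{c_1}{s_1h_1}\,.
\ee
The product of these two expressions is $Z_1^{-2}$, so \eqref{quad} holds with
\be
v=\frac{1}{\sinh2\alpha_1}\,,\qquad u=\coth2\alpha_1\,.
\ee
Permuting the tori, we conclude that {\it every black ring of \cite{EEF} has a soaring M2 brane for each non-zero $\alpha_I$, whatever the values of its three dipoles.}

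\subsection{The solutions in which the tilted brane soars}

The form of $U_1$ played no role above, and the reason is a symmetry. After reduction along time, the five-dimensional theory is invariant under $SL(2,\RR)^3$. The $I^{\rm th}$ factor is the duality group of the three directions $\RR_t\times T_I$ \cite{HJ}. It acts by the same M\"obius transformation on the two functions
\be
\tau_I^\pm=\cA_I\pm Z_I^{-1}\,,
\ee
and leaves the other $\tau_J^\pm$ unchanged. Dropping the index $1$, we can write \eqref{quad} as
\be
(\tau^++u)(\tau^-+u)=v^2\,.
\label{quadtau}
\ee
We work where $\partial_t$ is timelike; relation \eqref{quad} then extends by analyticity.

Assume that $\cA_1$ is not constant. Suppose first that some transformation $\hat\tau=(\alpha\tau+\beta)/(\gamma\tau+\delta)$, with $\alpha\delta-\beta\gamma=1$, removes the electric potential. The equation $\hat\tau^++\hat\tau^-=0$ reads
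\be
2\alpha\gamma\,\tau^+\tau^-+(\alpha\delta+\beta\gamma)(\tau^++\tau^-)+2\beta\delta=0\,.
\ee
Since $\cA_1$ is not constant, $\alpha\gamma\neq0$. This is then \eqref{quadtau} with $u=(\alpha\delta+\beta\gamma)/(2\alpha\gamma)$ and $v=1/(2\alpha\gamma)$.

Conversely, suppose that \eqref{quad} holds, and that $\partial_t$ is spacelike at some regular point. We will see in Section 4 that such a point exists whenever there is an ergoregion or a non-degenerate horizon. The imaginary part of \eqref{quad} shows that $u$ and $v^2$ are real. At the point in question $Z_1^{-2}=-g_{tt}X_1^2$ is negative, so $v^2>0$ and we may take $v>0$. The map $\hat\tau=(\tau+u-v)/(\tau+u+v)$ is then real, has positive determinant, and gives
\be
\hat\tau^++\hat\tau^-=2\,\frac{(\tau^++u)(\tau^-+u)-v^2}{(\tau^++u+v)(\tau^-+u+v)}=0\,.
\ee
We have thus shown the following.

\medskip
\noindent{\it Let a solution \eqref{ansatz11} have non-constant $\cA_1$, and an ergoregion or a non-degenerate horizon. The brane \eqref{tilt} soars for some $v$ if and only if the solution is locally an $SL(2,\RR)$ transform of a solution with $\cA_1=0$.}
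\medskip

The three factors act independently, so all three tilted branes soar precisely when the solution is generated from a seed with no electric potentials. The seed may have arbitrary rotation and magnetic fluxes, any number of horizons, and no spatial symmetry. That charging transformations produce quadratic relations is classical: \eqref{quad} is an analogue of Weyl's relation in Einstein-Maxwell theory \cite{Weyl}. What \eqref{tilt} adds is that this relation is always a no-force condition.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The general four-dimensional black hole}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The general non-extremal black hole of the STU model has a mass, an angular momentum and eight charges, and is an $SO(4,4)$ transform of the Kerr-NUT solution \cite{CC}. Its U-duals are the general asymptotically flat, stationary, non-extremal black holes of $\mathcal N=8$ supergravity \cite{CH,CC}, and these are the black holes we consider. The explicit fields are lengthy, but we will only need the way they are generated.

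\subsection{The solution in the IIA frame}

The NS-NS fields of a stationary STU solution are
\be
ds_{10}^2=-e^{2U}(dt+\omega)^2+e^{-2U}ds_3^2+\sum_Iy_I\,dz_Id\bar z_I\,,\quad
B=\sum_I\chi_I\,dT_I\,,\quad e^{2\Phi}=y_1y_2y_3\,.
\label{ansatz10}
\ee
Let $V_I$ be the space of forms $a=a^0+a^1dT_I$. The moduli define on it a positive matrix $M_I$ of unit determinant:
\be
|a|^2=a^TM_I\,a=y_I\,(a^0)^2+y_I^{-1}(a^1+\chi_Ia^0)^2\,.
\ee
For $n=n^{00}+n^{10}dT_2+n^{01}dT_3+n^{11}dT_2\wedge dT_3$ in $V_2\otimes V_3$ we set
\be
|n|^2=n^T(M_2\otimes M_3)\,n\,,\qquad n^T\eta\,n=2\,(n^{00}n^{11}-n^{10}n^{01})\,.
\ee
The eight electric and magnetic R-R potentials form a linear function $\zeta$ on $V_1\otimes V_2\otimes V_3$. By definition, $\zeta(\Gamma)$ is the coefficient of $dt\wedge dT_1\wedge dT_2\wedge dT_3$ in $C\wedge e^B\wedge\Gamma$. We also regard $\zeta$ as a $2\times4$ matrix, so that $\zeta(a\otimes n)=a^T\zeta\,n$. The four-dimensional duality group $SL(2,\RR)^3$ acts linearly on the $V_I$.

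Reduction along time gives three-dimensional gravity coupled to a sigma model, with Lagrangian $R-\frac18{\rm tr}\,(\cM^{-1}\partial\cM)^2$ \cite{BMG,CC}. We use the basis $w=(b,n,b')\in V_1^*\oplus(V_2\otimes V_3)\oplus V_1$, in which $\cM=N^TDN$ with\footnote{The normalization of $\zeta$ in $N$ is that of the Wess-Zumino term. Indeed, the extremal D0 solution has $y_I=e^{-2U}=H^{1/2}$ and $C^{(1)}_t=H^{-1}$, and for it $\frac18{\rm tr}\,(\cM^{-1}d\cM)^2=2\,dU^2+\frac12\sum_Idy_I^2/y_I^2-\frac12e^{-2U}y_1y_2y_3\,(dC_t^{(1)})^2$ vanishes, as it must.}
\be
N=\begin{pmatrix}1&\zeta&\sigma\epsilon-\frac12\zeta\eta\zeta^T\\0&1&-\eta\zeta^T\\0&0&1\end{pmatrix},\qquad
D=\begin{pmatrix}e^{-2U}M_1^{-1}&0&0\\0&-M_2\otimes M_3&0\\0&0&e^{2U}M_1\end{pmatrix}.
\label{coset}
\ee
Here $\sigma$ is the twist potential and $\epsilon$ is the antisymmetric $2\times2$ symbol. The hidden symmetry acts as $\cM\to g^T\cM g$, where $g$ lies in the connected group $SO(4,4)$ that preserves $2\,b^Tb'+n^T\eta\,n$. For two vectors $w_i=(b_i,n_i,0)$, equation \eqref{coset} gives
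\be
w_1^T\cM\,w_2=e^{-2U}(b_1+\zeta n_1)^TM_1^{-1}(b_2+\zeta n_2)-n_1^T(M_2\otimes M_3)\,n_2\,.
\label{bilinear}
\ee

We will treat all solutions of the form
\be
\cM=g^T\cM_0\,g\,,
\label{orbit}
\ee
where $\cM_0$ is {\it any} stationary vacuum solution, that is, one with $\zeta=0$ and $M_I=1$. We only assume that $e^{2U}$ vanishes at some point where the moduli are finite, as it does on an ergosurface or a static horizon.

\subsection{Soaring D-branes}

Consider a D6 brane on $T^6$ with world-volume flux
\be
F=G\,dt\wedge dx_2+\sum_IF_I\,dT_I+f\,dx_3\wedge dx_5+f'\,dx_6\wedge dx_4\,.
\label{flux}
\ee
The probe used in \cite{BRW} has equal $F_I$ and $f=f'=0$. Define
\be
a=1+F_1dT_1\,,\quad n=1+F_2dT_2+F_3dT_3+(F_2F_3+ff')\,dT_2\wedge dT_3\,,\quad \rho=f^2+f'^2\,.
\ee
The Born-Infeld matrix splits into a $3\times3$ block on $\RR_t\times T_1$ and a $4\times4$ block on $T_2\times T_3$. With $\cF_I=F_I+\chi_I$, their determinants are
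\be
\begin{split}
-{\det}_3&=e^{2U}(y_1^2+\cF_1^2)-G^2y_1=y_1\big(e^{2U}|a|^2-G^2\big)\,,\\
{\det}_4&=y_2^2y_3^2+y_3^2\cF_2^2+y_2^2\cF_3^2+(\cF_2\cF_3+ff')^2+y_2y_3\,\rho=y_2y_3\big(|n|^2+\rho\big)\,.
\end{split}
\ee
Only the part of $e^F$ that is polynomial in the $dT_I$, namely $a\otimes n$, enters the Wess-Zumino term. Including the dilaton, we obtain
\be
L=-\sqrt{\big(e^{2U}|a|^2-G^2\big)\big(|n|^2+\rho\big)}+a^T\zeta\,n\,.
\label{DL}
\ee

Any real $a\neq0$ and $n\neq0$, and any $G^2$ and $\rho$, can occur in \eqref{DL}. The combinations $ff'$ and $f^2+f'^2$ can be prescribed independently, because they fix $(f\pm f')^2$. Rescaling $(a,G)$ or $(n,\sqrt\rho)$ only changes the normalization of $L$ and the orientation of the brane. If $a^0$ or $n^{00}$ vanishes, the probe is a lower-dimensional brane, related to \eqref{flux} by T-duality on some of the $T_I$.

We now use \eqref{orbit}. In a vacuum solution $\cM_0\,(0,n_0,0)=(0,-n_0,0)$ for every $n_0$. Hence $\cM w$ {\it is constant in space} for all $w$ in the four-dimensional space $g^{-1}\{(0,n_0,0)\}$. The condition $b'=0$ consists of two linear equations. There is therefore a real space $\mathcal W_1$, of dimension at least two, of vectors $w=(b,n,0)$ with $\cM w$ constant.

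Take $w\in\mathcal W_1$ and pair it with an arbitrary $(b_2,n_2,0)$ in \eqref{bilinear}. The coefficients of $b_2$ and $n_2$ must be constant:
\be
a\equiv e^{-2U}M_1^{-1}(b+\zeta n)={\rm const}\,,\qquad \zeta^Ta-(M_2\otimes M_3)\,n={\rm const}\,.
\label{consts}
\ee
The number $\kappa\equiv w^T\cM w$ is constant as well. Now contract the identity $b+\zeta n=e^{2U}M_1a$ with $a$, and also substitute it into $\kappa$. This gives
\be
a^T\zeta\,n+a^Tb=e^{2U}|a|^2\,,\qquad |n|^2+\kappa=e^{2U}|a|^2\,.
\label{key}
\ee
Choose the probe with these $a$ and $n$, and with
\be
G^2+\rho=\kappa\,.
\label{Grho}
\ee
By the second relation in \eqref{key}, both factors under the square root in \eqref{DL} equal $e^{2U}|a|^2-G^2$. By the first relation, the Wess-Zumino term cancels the position dependence, and
\be
L=G^2-a^Tb\,.
\ee

If $a\neq0$, the function $e^{2U}|a|^2$ is positive in some places and zero in others. Then \eqref{key} shows that $L_{WZ}$ is not constant, that $n\neq0$, and that $\kappa<0$. Each $w\in\mathcal W_1$ with $a\neq0$ thus gives a one-parameter family \eqref{Grho} of soaring branes. The member with $G=0$ is static, and its only complex parameters are the magnetic fluxes $f$ and $f'$.

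\subsection{The degenerate cases}

The STU model is symmetric under permutations of the tori, so there are two more spaces, $\mathcal W_2$ and $\mathcal W_3$. The construction fails only if $a$ vanishes on all three. We now determine when this happens.

If $a=0$ on $\mathcal W_1$, then $b=-\zeta n$, so $w$ is determined by $n$. The vectors $n$ therefore fill a space $\mathcal N_{23}\subset V_2\otimes V_3$ of dimension at least two. By \eqref{consts}, $\zeta n$ and $(M_2\otimes M_3)n$ are constant for each of them. Using $SL(2,\RR)^3$ and a gauge transformation, set $M_I=1$ and $\zeta=0$ at one point. For each permutation $(I,J,K)$ of $(1,2,3)$ we then have, everywhere,
\be
(M_J\otimes M_K)\,n=n\,,\qquad \zeta(V_I\otimes n)=0\,,\qquad n\in\mathcal N_{JK}\,.
\label{degenerate}
\ee

Let $\lambda_I^{\pm1}$, with $\lambda_I\geq1$, be the eigenvalues of $M_I$. The matrix $M_J\otimes M_K$ has the eigenvalue $1$ only if $\lambda_J=\lambda_K$. Hence $\lambda_1=\lambda_2=\lambda_3\equiv\lambda$ at every point. If $\lambda=1$ everywhere, the moduli are constant.

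Otherwise, choose a point where $\lambda>1$, and let $e_I^\pm$ be orthonormal eigenvectors of $M_I$ there. At this point the fixed space of $M_J\otimes M_K$ is exactly two-dimensional, so
\be
\mathcal N_{JK}={\rm span}\,\big(e_J^+\otimes e_K^-\,,\ e_J^-\otimes e_K^+\big)\,.
\ee
At any other point, \eqref{degenerate} gives $M_Je_J^+\otimes M_Ke_K^-=e_J^+\otimes e_K^-$. Thus $e_J^+$ and $e_K^-$ are eigenvectors everywhere, with reciprocal eigenvalues. After a constant rotation of each $V_I$, all three matrices equal ${\rm diag}(y,1/y)$, which means that $\chi_I=0$ and $y_I=y$. The second condition in \eqref{degenerate} says that $\zeta(e_1^\pm\otimes e_2^\pm\otimes e_3^\pm)$ vanishes unless the three signs agree. Only the D0 and D6 potentials remain, and the solution belongs to pure Kaluza-Klein theory. We have proved:

\medskip
\noindent{\it Every solution \eqref{orbit} with an ergosurface or a static horizon has a static soaring D-brane, unless its moduli are constant or it is $SL(2,\RR)^3$-equivalent to a pure D0-D6 solution.}

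\subsection{The rotating four-charge black hole}

As an example, take the rotating D0-D4-D4-D4 black hole \cite{CY}. It is generated from Kerr by $g=e^{-\mathcal X}$, where
\be
\mathcal X\,(b,n,b')=\big(\gamma\,n\,,\ \gamma^Tb-\eta\gamma^Tb'\,,\ -\gamma\,\eta\,n\big)\,.
\ee
The constant matrix $\gamma$ has the index structure of $\zeta$, and its non-zero entries are $\gamma_{111}=\delta_0$, $\gamma_{100}=\delta_1$, $\gamma_{010}=\delta_2$ and $\gamma_{001}=\delta_3$. The components $b_1,b'^1,n^{00},n^{11}$ transform among themselves, with
\be
b_1\mp b'^1\ \longrightarrow\ \cosh(\delta_0\pm\delta_1)\,(b_1\mp b'^1)-\sinh(\delta_0\pm\delta_1)\,(n^{11}\pm n^{00})\,.
\ee
Writing now $s_A=\sinh\delta_A$ and $c_A=\cosh\delta_A$, both right-hand sides vanish for the vector whose non-zero components are
\be
b_1=s_0^2-s_1^2\,,\qquad n^{11}=s_0c_0\,,\qquad n^{00}=-s_1c_1\,.
\ee
This vector therefore lies in $\mathcal W_1$. Evaluating the constants at infinity gives $a=(s_0^2-s_1^2)\,dT_1$ and $\kappa=-(s_0^2c_1^2+s_1^2c_0^2)$. For $\delta_1\neq0,\pm\delta_0$, the static probe is a suitably oriented D4 brane on $T_2\times T_3$, with $ff'=n^{11}/n^{00}$ and $f^2+f'^2=\kappa/(n^{00})^2$. These conditions are solved by
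\be
f=i\,\frac{\sinh\delta_0}{\sinh\delta_1}\,,\qquad f'=i\,\frac{\cosh\delta_0}{\cosh\delta_1}\,.
\label{D4}
\ee
The fluxes do not depend on the rotation parameter, or on $\delta_2$ and $\delta_3$.

Without rotation this is easy to check directly. Let $K=1-2m/r$ and $H_A=c_A^2-s_A^2K$. Then $e^{2U}/y_1=K/(H_0H_1)$, $y_2y_3=H_0/H_1$, and the potentials are $\zeta_A=s_Ac_A(K-1)/H_A$. One finds
\be
\begin{split}
L_{BI}^2&=\frac{K\,(H_0+f^2H_1)(H_0+f'^2H_1)}{H_0^2H_1^2}=\left(\frac{s_1^2-s_0^2}{s_1c_1}\,\frac{K}{H_0H_1}\right)^2,\\
L_{WZ}&=\zeta_1+ff'\zeta_0=\frac{s_1^2-s_0^2}{s_1c_1}\left(\frac{K}{H_0H_1}-1\right),
\end{split}
\ee
as required.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Kerr-Newman and Rasheed-Larsen black holes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The black holes left over in Section 2.3 are known. In theories that reduce to symmetric-space sigma models, a regular, asymptotically flat, axisymmetric black hole with a connected non-degenerate horizon is a hidden-symmetry transform of Kerr \cite{BMG}. With constant moduli the theory is gravity coupled to free Maxwell fields, and the black hole is Kerr-Newman. In Kaluza-Klein theory it is the Rasheed-Larsen solution \cite{RL}. If the latter carries only one charge, it is T-dual to the case $\delta_0=\delta_2=\delta_3=0$ of Section 2.4, and \eqref{D4} gives a static soaring brane. We now show that the remaining rotating solutions have none.

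For this we allow the most general static probe. A particle of $\mathcal N=8$ supergravity with a complex $\frac12$-BPS charge $\Gamma$ in the $\mathbf{56}$ has
\be
L_{BI}^2=e^{2U}\,\Gamma^TM_{\mathbf{56}}\,\Gamma\,,\qquad L_{WZ}=\zeta(\Gamma)\,,
\label{particle}
\ee
where $M_{\mathbf{56}}$ is the matrix of scalars. The branes of Section 2 with $G=0$ are of this type, with $\Gamma\propto e^F$. This is standard for real $F$, and it extends to complex $F$ because the $\frac12$-BPS conditions and \eqref{particle} are polynomial. Since \eqref{particle} is covariant under $E_{7(7)}$, the existence of a static soaring probe does not depend on the duality frame.

\subsection{The dyonic Rasheed-Larsen black hole}

This solution \cite{RL} has $e^{2U}=\Delta_\theta/\sqrt{H_pH_q}$ and $y^2=H_q/H_p$, where
\be
\begin{gathered}
\Delta_\theta=r^2+j^2\cos^2\theta-2mr\,,\\
H_p=\Delta_\theta+\frac{p}{p+q}\,(R+\nu\cos\theta)\,,\qquad
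H_q=\Delta_\theta+\frac{q}{p+q}\,(R-\nu\cos\theta)\,,\\
R=(p+q)\,r+\tfrac12(p-2m)(q-2m)\,,\qquad \nu=\frac{j}{2m}\sqrt{(p^2-4m^2)(q^2-4m^2)}\,.
\end{gathered}
\ee
It is rotating, non-extremal and dyonic for $0<|j|<m$ and $p,q>2m$, and then $\nu\neq0$.

The only running scalar is $y$, so the squared mass $\Gamma^TM_{\mathbf{56}}\Gamma$ is a linear combination $P(y)$ of $y^{\pm1}$ and $y^{\pm3}$. Suppose that $e^{2U}P(y)=(\zeta(\Gamma)+u)^2$. On the ergosurface $e^{2U}$ has a simple zero, while the right-hand side is the square of a smooth function. Hence $P(y)=0$ on the whole ergosurface. But there
\be
y^2=\frac qp\ \frac{R-\nu\cos\theta}{R+\nu\cos\theta}\,,
\ee
which equals $q/p$ only on the equator, and so takes a continuum of values. Thus $P$ vanishes identically and $\zeta(\Gamma)$ is constant. There is no static soaring probe. The D6 brane found in \cite{BRW} does soar in this black hole, and we now see that it could not have been replaced by a static one.

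\subsection{The Kerr-Newman black hole}

Let $\xi+i\xi'=(r+ij\cos\theta)^{-1}$. Then
\be
e^{2U}=1-2M\xi+Q^2(\xi^2+\xi'^2)\,,
\ee
where $Q^2$ is the sum of the squared charges, and all the potentials are linear in $\xi$ and $\xi'$. Because the moduli are constant, \eqref{particle} gives $L_{BI}^2=\beta_1e^{2U}$ with constant $\beta_1$. We can even allow any D-brane in \eqref{ansatz10}, with arbitrary velocity and flux. Its Born-Infeld matrix depends on position only through the rank-one term $-e^{2U}dt^2$, so $L_{BI}^2=\beta_1e^{2U}+\beta_0$. The soaring condition is then
\be
\beta_1e^{2U}+\beta_0=(\ell\,\xi+\ell'\xi'+u)^2
\ee
for some constants $\ell,\ell'$. For $j\neq0$ the functions $\xi$ and $\xi'$ are independent, and the quadratic terms give $\ell^2=\ell'^2$ and $\ell\ell'=0$. Hence $\ell=\ell'=0$, and none of these probes soars.

Nevertheless, for $Q\neq0$ the tilted M2 brane does. All embeddings of the rotating Kerr-Newman solution in the $\mathcal N=8$ theory are U-dual.\footnote{The self-dual field strengths are $Z_{AB}F^+$, where $Z_{AB}$ is the constant central charge matrix. The scalar equations relate $Z_{[AB}Z_{CD]}(F^+)^2$ to the dual of its complex conjugate. Since the phase of $(F^+)^2\propto(r+ij\cos\theta)^{-4}$ varies, $Z_{[AB}Z_{CD]}=0$. Thus $Z_{AB}$ has rank two, and all such matrices of a given norm are related by $SU(8)$.} We may therefore use the D6-D2-D2-D2 embedding with equal charges. Its lift is of the form \eqref{ansatz11} with $X_I=1$ and $\cA_I=-Q\xi$. The five-dimensional metric is the four-dimensional one plus $(d\psi+\widetilde A)^2$, where $\widetilde A$ is the dual Maxwell potential and $\widetilde A_t=\pm Q\xi'$. Therefore
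\be
Z_I^{-2}=e^{2U}-Q^2\xi'^2=\Big(\cA_I+\frac MQ\Big)^2-\Big(\frac{M^2}{Q^2}-1\Big)\,,
\ee
which is \eqref{quad} with $v^2=M^2/Q^2-1$.

Combining this section with Section 2 gives our main four-dimensional result.

\medskip
\noindent{\it A rotating non-extremal black hole of $\mathcal N=8$ supergravity has a static soaring probe if and only if it is neither a Kerr or Kerr-Newman black hole nor U-dual to a dyonic Rasheed-Larsen black hole. If it carries any charge at all, it has a soaring brane, static or not, in some duality frame.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real probes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It was expected in \cite{BRW}, from the balance of mass and charge, that soaring branes in regular non-extremal backgrounds must be imaginary. This can be proved for any solution with an ergoregion or a non-degenerate horizon.

First, such a solution has a regular point where $\partial_t$ is spacelike. For an ergoregion this is the definition. On a horizon, $\partial_t$ is tangent to a null hypersurface, so it is either spacelike somewhere on the horizon or is its null generator. In the second case the non-zero surface gravity gives $g_{tt}$ a simple zero, and $\partial_t$ is spacelike just inside.

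Now suppose that an M2 brane in \eqref{ansatz11}, or a D-brane in \eqref{ansatz10}, soars with real slopes and fluxes. Then $L_{BI}^2$ and $L_{WZ}$ are real, and since $L_{WZ}$ is not constant, $u$ is real too. Both functions continue analytically wherever the solution is regular, because the gradient of $L_{WZ}$ is a contraction of field strengths with Killing vectors. Hence $L_{BI}^2=(L_{WZ}+u)^2\geq0$ everywhere.

Where $\partial_t$ is spacelike, however, the metric on $\RR_t\times T^6$ is positive definite, and so is the induced metric. A positive definite matrix plus a real antisymmetric one has positive determinant, so $L_{BI}^2<0$ there. This contradiction shows that {\it no real brane soars in a solution with an ergoregion or a non-degenerate horizon.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The branes constructed here record the fact that certain fields vanish in the seed from which a solution is generated. In five dimensions this statement has a converse. Imposing the three relations \eqref{quad} as an Ansatz for black holes or black rings is locally equivalent to solving the field equations with $\cA_I=0$ and then applying $SL(2,\RR)^3$. This gives a precise form to the simplification of Einstein's equations anticipated in \cite{BRW}, and it also shows exactly which solutions such an Ansatz can reach.

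In four dimensions the relations \eqref{key} hold for an arbitrary vacuum seed, so neither axial symmetry nor separability is involved. They also bear on the question, raised in \cite{BRW}, of whether soaring survives a running hypermultiplet. Turning on the four-dimensional dilaton $\phi_4$ multiplies both the four-dimensional metric and $e^{2\Phi}$ in \eqref{ansatz10} by $e^{2\phi_4}$, and these factors cancel in \eqref{DL} when $G=0$. In the reduced theory $\phi_4$ couples to $\cM$ only through $ds_3^2$. The static branes of Section 2.2 therefore still have constant action when the seed is a stationary solution of gravity coupled to this scalar.

Our static probes have complex charges, but these charges are conserved and the potential is exactly flat. For BPS probes, a flat potential is the first sign of a multi-center solution. Whether the branes \eqref{D4} can be back-reacted, giving complex solutions with a non-extremal center and a moduli space, remains open.

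%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
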